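\documentclass[pra,aps,twocolumn]{revtex4}
\usepackage{amsmath,amsfonts,amssymb,hyperref}
\allowdisplaybreaks[3]
\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newenvironment{proof}{\noindent\textbf{Proof.~}}{\hfill$\square$\medskip}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}
\title{Entanglement Polygon Inequalities for Mixed States and All Entanglement Monotones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The entanglement polygon inequality fails for general mixed states. It is known to hold for the reduced density matrices of generalized $W$-class states in terms of Tsallis-$q$ entanglement, for $q$ in two bounded intervals. Here we first prove it for every entanglement monotone, and so for every $q>0$, on a larger class: all states supported on a subspace of GHZ type or $W$ type, for any number of parties and any local dimensions. Then we prove a converse. Up to pure tensor factors, these are the only subspaces on which the inequality holds for all monotones and is stable under invertible local operators. Finally, we prove the inequality for single-excitation states of arbitrary rank in terms of concurrence and of Tsallis-$2$ and Tsallis-$3$ entanglement.
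\end{abstract}

\maketitle

\section{Introduction}
Entanglement is the resource behind many tasks of quantum information \cite{horodecki}, and its distribution among several parties is constrained. The best known constraint is monogamy, which compares the entanglement of one party with the rest to the entanglement in its two-party reductions \cite{ckw,ov}.

A second constraint is the entanglement polygon inequality (EPI),
\begin{align}
E_{j|\overline{j}}\le \sum_{k\ne j}E_{k|\overline{k}},\label{epi}
\end{align}
where $E$ is a bipartite entanglement measure and $\overline{j}$ stands for all parties other than $j$. Qian, Alonso and Eberly \cite{qian} proved it for pure multiqubit states, whose marginal spectra obey the polygon relations of Ref.~\cite{hss}. It was extended to pure multiqudit states for several entropic measures \cite{yang,shi23,liu,bai}, and recently to weighted families of cuts \cite{gharahi}. It also underlies the triangle measure of tripartite entanglement \cite{xie}. All of this work concerns pure states.

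For mixed states (\ref{epi}) can fail, since a three-qubit state may be separable across two cuts and entangled across the third \cite{cubitt}. Zuppardo \emph{et al.} \cite{zuppardo} studied such violations under the name of excessive entanglement distribution, and showed that their occurrence depends on the measure, even for pure states. The closest positive result is due to Shi \cite{shi24}. Using the concurrence identity of Kim and Sanders \cite{kimsanders}, Shi proved (\ref{epi}) for the reduced density matrices of generalized $W$-class (GW) states in terms of Tsallis-$q$ entanglement, when
\begin{align}
q\in\Big[\tfrac{5-\sqrt{13}}{2},2\Big]\cup\Big[3,\tfrac{5+\sqrt{13}}{2}\Big].\label{range}
\end{align}
That proof needs a closed formula for the measure and the concavity of this formula in the squared concurrence. The restriction (\ref{range}) comes from these two requirements.

We use no formula for the measure. Instead we show that the bipartite state across the cut $k|\overline{k}$ can be turned into the state across $j|\overline{j}$ by local filtering, with success probabilities whose sum over $k\neq j$ is at least one. This proves (\ref{epi}) for all monotones at once, and it applies to reductions of GHZ-class states as well. We then show that no other family of subspaces has this property, in the precise sense of Theorem \ref{t2}.

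The paper is arranged as follows. Section \ref{sec2} introduces the measures and the states. Section \ref{sec3} contains the EPI for all monotones, its converse, and the results for arbitrary rank. Section \ref{sec4} is a summary, and the converse is proved in the Appendix.

\section{Preliminary Knowledge}\label{sec2}
All Hilbert spaces are finite dimensional. We consider $n\ge3$ parties with spaces $\mathcal H_1,\dots,\mathcal H_n$. For a given state we write $E_k$ for $E_{k|\overline k}$.

\subsection{Entanglement measures}
We call a function $E$ on bipartite states an \emph{entanglement monotone} if it has three properties.
\begin{enumerate}
\item[(i)] It is nonnegative and vanishes on separable states.
\item[(ii)] It is unchanged when the two sides are exchanged.
\item[(iii)] If $K,K'$ are contractions, possibly between different spaces, and $(K\otimes K')\rho(K\otimes K')^\dagger=p\,\sigma$ for a state $\sigma$, then $E(\rho)\ge pE(\sigma)$.
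\end{enumerate}
A contraction is a Kraus operator of a local measurement. Hence (iii) holds for every nonnegative measure that does not increase on average under local operations and classical communication. Examples are the negativity, the logarithmic negativity, the relative entropy of entanglement and the squashed entanglement \cite{horodecki,plenio}. The distillable entanglement and the entanglement cost also satisfy (iii), as one sees by filtering many copies. Neither convexity nor continuity is assumed.

The convex roof of a continuous function $F$ on pure states is
\begin{align*}
\mathcal R[F](\rho)=\min\sum_i p_iF(\psi_i),
\end{align*}
with the minimum over all decompositions $\rho=\sum_ip_i\ket{\psi_i}\bra{\psi_i}$. If $\rho=YY^\dagger$, the subnormalized vectors of these decompositions are exactly the families $\{Ym_i\}$ with $\sum_im_im_i^\dagger=I$ \cite{hjw}. By Carath\'eodory's theorem, a bounded number of terms suffices.

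Let $\rho_A$ be the reduced state of a bipartite pure state. The concurrence $C$ is the convex roof of $\sqrt{2(1-\tr\rho_A^2)}$. For $q>0$, the Tsallis-$q$ entanglement $\mathbf T_q$ is the convex roof of
\begin{align*}
\frac{1-\tr\rho_A^q}{q-1}.
\end{align*}
The limit $q=1$ gives the entanglement of formation. These functions of $\rho_A$ are concave and unitarily invariant, so $C$ and all $\mathbf T_q$ are entanglement monotones \cite{vidal}.

\subsection{Subspaces of GHZ type and $W$ type}
A subspace $V\subseteq\mathcal H_1\otimes\cdots\otimes\mathcal H_n$ is of \emph{GHZ type} if
\begin{align}
V=\mathrm{span}\{u_1\otimes\cdots\otimes u_n,\;u_1'\otimes\cdots\otimes u_n'\}\label{ghz}
\end{align}
for unit vectors $u_k,u_k'$. We choose their phases so that $\kappa_k=\langle u_k|u_k'\rangle\in[0,1]$, and we put $\overline\kappa_k=\prod_{l\ne k}\kappa_l$.

It is of \emph{$W$ type} if, for some choice of local unit vectors $\ket0$,
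\begin{align}
V&=\mathrm{span}\{\ket{0\cdots0},\ket W\},\label{w}\\
\ket W&=\sum_k\ket0\otimes\cdots\otimes f_k\otimes\cdots\otimes\ket0,\nonumber
\end{align}
where $f_k\in\mathcal H_k$ is orthogonal to $\ket0$. We put $w_k=\|f_k\|^2$ and $\overline w_k=\sum_{l\ne k}w_l$. The normalized vectors $\ket W$ are the GW states of Ref.~\cite{kimsanders}. The parameters $\kappa_k$ and $w_k$ are those used in Refs.~\cite{tgp,kt} to study local transformations of pure multipartite states.

\begin{Lemma}\label{l1}
The property of being supported on a subspace of GHZ type, or of $W$ type, is preserved by grouping parties, by tracing out parties, and by invertible local operators.
\end{Lemma}
\begin{proof}
Each operation keeps product vectors product, which settles the GHZ type. For the $W$ type, the terms of $\ket W$ belonging to a group add up to one vector orthogonal to the vacuum of that group. Applying any bra to party $n$ maps (\ref{w}) into the span of the vacuum and of the vector $\ket W$ built from $f_1,\dots,f_{n-1}$. For invertible operators $L_k$, we take the normalized $L_k\ket0$ as the new vacuum. The components of $L_kf_k$ along it only add a multiple of the product vector.
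\end{proof}

The next lemma is the standard Gram matrix criterion for probabilistic state transformations; compare Ref.~\cite{duanguo}.

\begin{Lemma}\label{l2}
Let $(y_0,y_1)$ and $(z_0,z_1)$ be pairs of vectors with Gram matrices $G$ and $G'$. If $p\ge0$ and $pG'\le G$, there is a contraction $K$ with $Ky_i=\sqrt p\,z_i$ for $i=0,1$.
\end{Lemma}
\begin{proof}
The hypothesis says that $p\|\sum_ic_iz_i\|^2\le\|\sum_ic_iy_i\|^2$ for all $c$. So $K$ is well defined and contractive on the span of the $y_i$. We extend it by zero.
\end{proof}

\section{Main Results}\label{sec3}
We begin with the EPI for all monotones, in a form that bounds each term separately. We then give the converse, and we end with states of arbitrary rank.

\begin{Theorem}\label{t1}
Let $\rho$ be any state supported on a subspace of GHZ type or $W$ type. Then every entanglement monotone satisfies the EPI (\ref{epi}).

More precisely, fix $j$. If $\overline\kappa_j=1$ or $\overline w_j=0$, respectively, then $E_j=0$. Otherwise, for $k\ne j$, put
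\begin{align}
p_k=\frac{(1-\kappa_k)(1+\overline\kappa_k)}{(1-\overline\kappa_j)(1+\kappa_j)}
\quad\text{or}\quad
p_k=\frac{w_k}{\overline w_j},\label{pk}
\end{align}
respectively. Then
\begin{align}
E_k\ge p_kE_j\ \ (k\ne j),\qquad \sum_{k\ne j}p_k\ge1.\label{main}
\end{align}
\end{Theorem}
\begin{proof}
If $\overline\kappa_j=1$ or $\overline w_j=0$, the parties in $\overline j$ are in a fixed pure state, so $E_j=0$. Assume that this is not the case, and fix $k\ne j$. We construct contractions
\begin{align*}
K:\mathcal H_{\overline k}\to\mathcal H_j,\qquad K':\mathcal H_k\to\mathcal H_{\overline j}
\end{align*}
such that
\begin{align}
(K\otimes K')v=\sqrt{p_k}\,v\quad\text{for all }v\in V.\label{filter}
\end{align}
On the left $v$ is read as a vector of $\mathcal H_{\overline k}\otimes\mathcal H_k$, and on the right as a vector of $\mathcal H_j\otimes\mathcal H_{\overline j}$. Then $K\otimes K'$ maps $\rho_{\overline k|k}$ to $p_k\rho_{j|\overline j}$, and properties (ii) and (iii) give $E_k\ge p_kE_j$.

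\emph{$W$ type.} For each $m$ we can write
\begin{align*}
\ket W=f_m\otimes\ket0_{\overline m}+\ket0_m\otimes f_{\overline m},
\end{align*}
where $f_{\overline m}$ is orthogonal to the vacuum $\ket0_{\overline m}$ and $\|f_{\overline m}\|^2=\overline w_m$. Define
\begin{align*}
K\ket0_{\overline k}&=\ket0_j,& Kf_{\overline k}&=f_j,\\
K'\ket0_k&=\sqrt{p_k}\ket0_{\overline j},& K'f_k&=\sqrt{p_k}\,f_{\overline j}.
\end{align*}
These contractions exist by Lemma \ref{l2}, because $w_j\le\overline w_k$, $p_k\le1$ and $p_k\overline w_j=w_k$. Equation (\ref{filter}) holds on both spanning vectors, and $\sum_{k\ne j}p_k=1$.

\emph{GHZ type.} Let $u_{\overline m}=\bigotimes_{l\ne m}u_l$, and define $u'_{\overline m}$ in the same way. Two unit vectors with overlap $\kappa\in[0,1]$ have a Gram matrix with eigenvalues $1\pm\kappa$, and its eigenvectors do not depend on $\kappa$. Since $\overline\kappa_k\le\kappa_j$, Lemma \ref{l2} gives a contraction $K$ with
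\begin{align*}
(u_{\overline k},u'_{\overline k})\mapsto\sqrt{p'}\,(u_j,u_j'),\qquad p'=\frac{1+\overline\kappa_k}{1+\kappa_j}.
\end{align*}
Since $\overline\kappa_j\le\kappa_k$, it also gives a contraction $K'$ with
\begin{align*}
(u_k,u_k')\mapsto\sqrt{p''}\,(u_{\overline j},u'_{\overline j}),\qquad p''=\frac{1-\kappa_k}{1-\overline\kappa_j}.
\end{align*}
As $p'p''=p_k$, Eq.~(\ref{filter}) holds on both spanning vectors.

It remains to sum the $p_k$. Take independent events, indexed by $k\ne j$, with probabilities $1-\kappa_k$. Let $N$ be the number of them that occur. Then
\begin{align*}
\sum_{k\ne j}(1-\kappa_k)&=\mathbb E[N],\\
\sum_{k\ne j}(1-\kappa_k)\overline\kappa_k&=\kappa_j\Pr(N=1),\\
1-\overline\kappa_j&=\Pr(N\ge1).
\end{align*}
Therefore
\begin{align*}
\sum_{k\ne j}p_k=\frac{\mathbb E[N]+\kappa_j\Pr(N=1)}{(1+\kappa_j)\Pr(N\ge1)}.
\end{align*}
The outcome $N=1$ contributes equally to the numerator and the denominator. Every outcome $N\ge2$ contributes at least as much to the numerator, because $2\ge1+\kappa_j$. So the sum is at least one, and adding the bounds in (\ref{main}) gives (\ref{epi}).
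\end{proof}

Combining Theorem \ref{t1} with Lemma \ref{l1} gives the following statement.

\begin{Corollary}\label{c1}
Let $\rho$ be a reduced density matrix of a GW state, or of any state supported on a subspace of GHZ type or $W$ type. Let $\{P_1,\dots,P_h\}$ be a partition of the remaining parties. Then
\begin{align*}
E(\rho_{P_j|\overline{P_j}})\le\sum_{k\ne j}E(\rho_{P_k|\overline{P_k}})
\end{align*}
for every entanglement monotone $E$. In particular, this holds for $\mathbf T_q$ for every $q>0$.
\end{Corollary}

The polygon inequality of Ref.~\cite{shi24} is the special case of a GW state, $E=\mathbf T_q$ and $q$ in the range (\ref{range}). The corollary also covers partially coherent superpositions of a GW state with the vacuum. It further covers superpositions of two products of coherent states after arbitrary photon loss in each mode, since a beam splitter maps products of coherent states to products of coherent states.

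The separate bounds in (\ref{main}) also give tighter inequalities for powers of the measure.

\begin{Corollary}
Under the assumptions of Theorem \ref{t1}, with $p_k$ as in (\ref{pk}), every $\beta>0$ satisfies
\begin{align*}
\Big(\sum_{k\ne j}p_k^{\beta}\Big)E_j^{\beta}\le\sum_{k\ne j}E_k^{\beta}.
\end{align*}
For $\beta\le1$ the prefactor is at least one.
\end{Corollary}

These bounds can all be saturated at once. Take a pure GW state with $\frac12\le w_j<1$, and let $E$ be the convex roof of $1-\lambda_{\max}(\rho_A)$. Then $E_j=\overline w_j$ and $E_k=w_k=p_kE_j$ for all $k\ne j$.

Next we ask whether other subspaces have the same property. We say that $V$ has a \emph{pure factor} if $V=\ket\phi_S\otimes V'$ for some nonempty set $S$ of parties. This includes the case $\dim V=1$. Every state on such a subspace has the form $\ket\phi\bra\phi\otimes\rho'$, and each $E_k$ is computed within one of the two factors. So the problem for mixed states concerns subspaces without a pure factor. We write $L=L_1\otimes\cdots\otimes L_n$ for a local operator.

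\begin{Theorem}\label{t2}
Let $n\ge3$, and let $V$ be a nonzero subspace, of any dimension, without a pure factor. Fix any $q_1\in(0,\frac14)$ and $q_2>\frac12$. The following are equivalent.
\begin{enumerate}
\item[(a)] For every invertible local $L$, all states supported on $LV$ satisfy the EPI for every entanglement monotone.
\item[(b)] For every invertible local $L$, all states supported on $LV$ satisfy the EPI for $\mathbf T_{q_1}$ and $\mathbf T_{q_2}$.
\item[(c)] $V$ is of GHZ type or of $W$ type.
\end{enumerate}
\end{Theorem}

The proof is given in the Appendix. It shows that when (c) fails, the EPI is already violated by a state of rank two. So the low rank of the states in Theorem \ref{t1} does not explain why they obey the EPI. For example, the three-qubit state
\begin{align}
\rho_\epsilon&\propto\ket{000}\bra{000}+\ket{\varphi_\epsilon}\bra{\varphi_\epsilon},\label{example}\\
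\ket{\varphi_\epsilon}&=\ket{100}+\epsilon\ket{110}+\epsilon\ket{001},\nonumber
\end{align}
violates the EPI for any given $\mathbf T_q$ with $q>\frac12$ once $\epsilon>0$ is small enough. This includes the entanglement of formation.

Particular measures can still obey the EPI on much larger subspaces. Let $\Pi_k$ be the projector onto the vectors in which party $k$ is orthogonal to $\ket0$ and all other parties are in $\ket0$. Put $\overline\Pi_k=\sum_{l\ne k}\Pi_l$. Let $\mathcal S_1$ be the range of $\sum_k\Pi_k$, that is, the span of all GW states, and let $\mathcal S=\mathcal S_1\oplus\mathbb C\ket{0\cdots0}$.

\begin{Theorem}\label{t3}
Let $\rho$ be a state of arbitrary rank.
\begin{enumerate}
\item[(a)] If $\rho$ is supported on $\mathcal S$, then $C_k=2\|\Pi_k\rho\overline\Pi_k\|_1$, and the concurrence satisfies the EPI.
\item[(b)] If $\rho$ is supported on $\mathcal S_1$, then $\mathbf T_2$ and $\mathbf T_3$ satisfy the EPI.
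\end{enumerate}
\end{Theorem}
\begin{proof}
Write $\rho=YY^\dagger$ with $Y$ injective. Put $P_k=Y^\dagger\Pi_kY$ and $\overline P_k=Y^\dagger\overline\Pi_kY$. For a decomposition $\{Ym_i\}$ and a fixed $k$, let $\alpha_i=m_i^\dagger P_km_i$ and $\beta_i=m_i^\dagger\overline P_km_i$.

(a) Across $k|\overline k$, the vector $Ym_i$ has, in suitable bases, a $2\times2$ coefficient matrix with one zero diagonal entry and off-diagonal entries $\sqrt{\alpha_i}$ and $\sqrt{\beta_i}$. It therefore contributes $2\sqrt{\alpha_i\beta_i}$ to the average concurrence.

The Fuchs--Caves theorem \cite{fc} states that, for positive semidefinite $P$ and $Q$, the minimum of $\sum_i\sqrt{\tr(PM_i)\tr(QM_i)}$ over measurements $\{M_i\}$ is $\|\sqrt P\sqrt Q\|_1$. Refining a measurement does not increase this sum, so rank-one $M_i$ suffice. By the polar decompositions of $\Pi_kY$ and $\overline\Pi_kY$,
\begin{align*}
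C_k=2\big\|P_k^{1/2}\overline P_k^{1/2}\big\|_1=2\|\Pi_k\rho\overline\Pi_k\|_1.
\end{align*}
The EPI follows from
\begin{align*}
\|\Pi_j\rho\overline\Pi_j\|_1\le\sum_{k\ne j}\|\Pi_j\rho\Pi_k\|_1\le\sum_{k\ne j}\|\overline\Pi_k\rho\Pi_k\|_1 .
\end{align*}

(b) Now $\alpha_i$ and $\beta_i$ are the unnormalized Schmidt weights, and $P_k+\overline P_k=R:=Y^\dagger Y$. Hence $\mathbf T_2=2\tau_k$ and $\mathbf T_3=\frac32\tau_k$ across $k|\overline k$, where $\tau_k$ is the minimum of $\sum_i\alpha_i\beta_i/(\alpha_i+\beta_i)$. We claim that
\begin{align}
\tau_k&=\min_{X=X^\dagger}\Gamma(P_k,X),\label{var}\\
\Gamma(P,X)&=\tr P-2\,\tr PX+\tr RX^2.\nonumber
\end{align}
This is a form of the identity between the convex roof of the variance and the quantum Fisher information \cite{tp,yu}. To check it, note that
\begin{align*}
\frac{\alpha\beta}{\alpha+\beta}=\min_{r\in\mathbb R}\,[\alpha-2\alpha r+(\alpha+\beta)r^2].
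\end{align*}
Taking the $m_i$ to be an eigenbasis of $X$ proves ``$\le$'' in (\ref{var}). Conversely, given a decomposition and the optimal numbers $r_i$, put $X=\sum_ir_im_im_i^\dagger$. Expanding $\sum_i(r_i-X)m_im_i^\dagger(r_i-X)\ge0$ gives $X^2\le\sum_ir_i^2m_im_i^\dagger$, which proves ``$\ge$''.

By the symmetry between $\alpha_i$ and $\beta_i$, Eq.~(\ref{var}) also holds with $\overline P_k$ in place of $P_k$. Let $X_k$ be a minimizer in (\ref{var}), and put $X=(\sum_{k\ne j}X_k^2)^{1/2}$. The square root is operator monotone, so $X\ge|X_k|\ge X_k$ for $k\neq j$. Since $\overline P_j=\sum_{k\ne j}P_k$,
\begin{align*}
\tau_j\le\Gamma(\overline P_j,X)\le\sum_{k\ne j}\Gamma(P_k,X_k)=\sum_{k\ne j}\tau_k .
\end{align*}
\end{proof}

An invertible local operator maps $\mathcal S$ to a subspace of the same form. Part (a) therefore shows that the two Tsallis measures in Theorem \ref{t2}(b) cannot be replaced by the concurrence.

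\section{Summary}\label{sec4}
We have proved the EPI for every entanglement monotone on all states supported on subspaces of GHZ type or $W$ type. For the reduced density matrices of GW states, this removes every restriction on the Tsallis parameter. We have also shown that, up to pure factors, no other subspace has this property together with all its images under invertible local operators. For single-excitation states of arbitrary rank, we have proved the EPI for concurrence, $\mathbf T_2$ and $\mathbf T_3$. We do not know whether the entanglement of formation satisfies it on all of $\mathcal S_1$.

\section{Appendix}\label{app}
Let $a_m,a_m'$ be linear functionals on $\mathcal H_m$, for $m=1,\dots,n$. For $v\in V$ put
\begin{align*}
t(v)=(a_1\otimes\cdots\otimes a_n)v.
\end{align*}
Let $t_j$ be the same expression with $a_j$ replaced by $a_j'$. Let $t_{jk}$ have both $a_j$ and $a_k$ replaced. Define
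\begin{align*}
g_{jk}(v)&=t(v)t_{jk}(v)-t_j(v)t_k(v),\\
d_j(v,v')&=t(v)t_j(v')-t_j(v)t(v').
\end{align*}
These are polynomials in $a,a',v,v'$. The first lemma is a version of the Popescu--Rohrlich lemma \cite{pr} on entanglement left by local projections. We include a proof.

\begin{Lemma}\label{l3}
(i) If $V$ has no pure factor, none of the polynomials $g_{jk}$ and $d_j$ is zero.

(ii) If $v\ne0$ and $g_{jk}(v)=0$ for all $j\ne k$ and all $a,a'$, then $v$ is a product vector.
\end{Lemma}
\begin{proof}
A polynomial that is linear in each of several groups of variables can factor only by distributing the groups among its factors. Such a factorization is a tensor product decomposition.

In (i), $t$ is therefore irreducible as a polynomial in $(a_1,\dots,a_n,v)$. If $g_{jk}=0$, then $t$ divides $t_j$ or $t_k$. This is impossible, as these are nonzero and do not involve $a_j$ and $a_k$, respectively. If $d_j=0$, then $t(v)$ divides $t_j(v)$ or $t(v')$. This is impossible, as these do not involve $a_j$ and $v$, respectively.

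In (ii), suppose that $v$ is not a product. Then $t(v)$, as a polynomial in $a$, has an irreducible factor that involves two groups $a_j$ and $a_k$. This factor would divide $t_j(v)$ or $t_k(v)$, which is again impossible.
\end{proof}

For functions $g,h$ on $\mathbb C^2$, a number $s>0$ and a qubit state $\sigma$, consider the inequality
\begin{align}
\mathcal R\big[(|g|^2+|h|^2)^s\big](\sigma)\le\mathcal R\big[|g|^{2s}\big](\sigma)+\mathcal R\big[|h|^{2s}\big](\sigma).\label{limit}
\end{align}

\begin{Lemma}\label{l4}
Suppose that $V$ has no pure factor, and that for every invertible local $L$ all states on $LV$ satisfy the EPI for $\mathbf T_q$. Let $j,k,l$ be distinct. Fix $a,a'$ and $v_0,v_1\in V$ with $d_j(v_0,v_1)\ne0$, and put
\begin{align*}
v(x)&=x_0v_0+x_1v_1,\\
g(x)&=g_{jk}(v(x)),\qquad h(x)=g_{jl}(v(x)).
\end{align*}
Then (\ref{limit}) holds for every $\sigma$, with $s=\min\{q,1\}$.
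\end{Lemma}
\begin{proof}
We may first drop the invertibility of $L$. For a fixed state $YY^\dagger$ on $V$, the decompositions of $LYY^\dagger L^\dagger$ are the families $\{LYm_i\}$. The $\{m_i\}$ range over a compact set that does not depend on $L$. So $\mathbf T_q$ of the normalized state is continuous in $L$ wherever $LY\ne0$, and the EPI passes to limits.

Let $M$ be the matrix of the map $x\mapsto(t(v(x)),t_j(v(x)))^T$. Its determinant is $\Delta=d_j(v_0,v_1)\ne0$. For small $\epsilon>0$ choose
\begin{align*}
L_j&=M^{-1}(\ket0a_j+\ket1a_j'),\\
L_m&=\ket0a_m+\epsilon\Delta\ket1a_m'\qquad(m=k,l),
\end{align*}
and $L_m=\ket0a_m$ for all other $m$. These other parties are left in $\ket0$ and contribute zero to the EPI. On the parties $j,k,l$ we have
\begin{align}
Lv(x)={}&x\otimes\ket{00}+\epsilon\,N_kx\otimes\ket{10}\nonumber\\
&+\epsilon\,N_lx\otimes\ket{01}+\epsilon^2Nx\otimes\ket{11},\label{weak}
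\end{align}
with $2\times2$ matrices $N_k,N_l,N$ that do not depend on $\epsilon$. Here $N_kx=\Delta M^{-1}(t_k,t_{jk})^T$, evaluated at $v(x)$, so $\det[x,N_kx]=g(x)$. In the same way $\det[x,N_lx]=h(x)$.

For a unit vector $x$, the vector (\ref{weak}) has squared norm $1+O(\epsilon^2)$. By the Cauchy--Binet formula, the determinant of each one-qubit marginal is the sum of the squared moduli of the $2\times2$ minors of the coefficient matrix. Hence the smaller Schmidt weight across $m|\overline m$ is $\epsilon^2F_m(x)+O(\epsilon^4)$, uniformly in $x$, where
\begin{align*}
F_j=|g|^2+|h|^2,\qquad F_k=|g|^2,\qquad F_l=|h|^2.
\end{align*}

Let $\eta(\lambda)$ be the Tsallis-$q$ entropy of $(\lambda,1-\lambda)$. As $\lambda\to0$, it is asymptotic to $\lambda^q/(1-q)$ for $q<1$, to $\lambda\ln(1/\lambda)$ for $q=1$, and to $q\lambda/(q-1)$ for $q>1$. In each case $\eta(\epsilon^2y)/\eta(\epsilon^2)\to y^s$, uniformly for bounded $y\ge0$.

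Let $\rho_\epsilon$ be the normalized image of $\sigma$ under the injective map $x\mapsto Lv(x)$. Its decompositions correspond to those of $\sigma$, with weights changed by uniform factors $1+O(\epsilon^2)$. Therefore
\begin{align}
\frac{\mathbf T_q((\rho_\epsilon)_{m|\overline m})}{\eta(\epsilon^2)}\longrightarrow\mathcal R[F_m^s](\sigma),\qquad m=j,k,l.\label{conv}
\end{align}
The EPI for $\rho_\epsilon$ now gives (\ref{limit}).
\end{proof}

\begin{Lemma}\label{l5}
Let $g,h$ be linearly independent quadratic forms on $\mathbb C^2$. Let $0<s_1<\frac14$ and $s_2>\frac12$. After a suitable invertible linear change of variables, there is a state $\sigma$ that violates (\ref{limit}) for $s=s_1$ or for $s=s_2$.
\end{Lemma}
\begin{proof}
\emph{Case 1: $g$ and $h$ have no common nonzero root.} Take $s=s_1$. Choose variables with $g(0,1)h(0,1)\ne0$, so that $g(1,z)=0$ for some $z$. There is $c>0$ with $|g(x)|^2+|h(x)|^2\ge c\|x\|^4$ for all $x$.

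For small $\delta>0$, pass to the forms $g(\delta x_0,x_1)$ and $h(\delta x_0,x_1)$, and take $\sigma=\mathrm{diag}(1-\delta,\delta)$. On unit vectors the new forms are bounded uniformly in $\delta$, and the sum of their squared moduli is at least $c\delta^4$. So the left side of (\ref{limit}) is at least $c^s\delta^{4s}$.

The unit vector $u\propto(1,\delta z)$ is a root of the first new form, and
\begin{align*}
\omega:=u^\dagger\sigma^{-1}u\le\frac1{1-\delta}+\delta|z|^2.
\end{align*}
Thus $\sigma-\omega^{-1}uu^\dagger$ is positive semidefinite and has trace $O(\delta)$. Decomposing it in any way shows that the first term on the right of (\ref{limit}) is $O(\delta)$. The same argument applies to the second term. Since $4s<1$, the inequality fails for small $\delta$.

\emph{Case 2: $g$ and $h$ have a common nonzero root.} Take $s=s_2$. We can write $g=x_1\ell_1$ and $h=x_1\ell_2$ with independent linear forms $\ell_1,\ell_2$. Exchanging $g$ and $h$ if necessary, we may assume that $\ell_1$ is not a multiple of $x_1$. Taking a multiple of $\ell_1$ as the variable $x_0$ gives
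\begin{align*}
g=\gamma x_0x_1,\qquad h=\mu x_1(x_1+\nu x_0),\qquad\gamma\mu\ne0.
\end{align*}
By rescaling $x_0$ we can make $|\nu|$ as small as we like. Since $2s>1$, we can arrange that $((1+|\nu|)/2)^{2s}<\frac12$.

Let $\sigma=I/2$. The decomposition into $(1,0)$ and $(0,1)$ gives $\mathcal R[|g|^{2s}](\sigma)=0$. The decomposition into $(1,\pm1)/\sqrt2$ gives
\begin{align*}
\mathcal R[|h|^{2s}](\sigma)<\tfrac12|\mu|^{2s}.
\end{align*}
Now take an optimal decomposition for the left side of (\ref{limit}). If $g$ vanishes on all its vectors, it is the decomposition into $(1,0)$ and $(0,1)$, and its value is $\frac12|\mu|^{2s}$. Otherwise its value is strictly larger than its own average of $|h|^{2s}$. In both cases the left side exceeds $\mathcal R[|h|^{2s}](\sigma)$, so (\ref{limit}) fails.
\end{proof}

The state (\ref{example}) is the image of $\sigma=I/2$ under a map of the form (\ref{weak}), with $g=x_0x_1$ and $h=-x_1^2$. Its violation of the EPI therefore follows from (\ref{conv}) and Case 2.

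\medskip
\noindent\textbf{Proof of Theorem \ref{t2}.~}
Lemma \ref{l1} and Theorem \ref{t1} show that (c) implies (a), and (a) clearly implies (b). Assume (b). Since $V$ has no pure factor, Lemma \ref{l3}(i) applies.

\emph{Step 1: all $g_{jk}$ are multiples of one quadratic form.} We claim that, for distinct $j,k,l$, the identity
\begin{align}
g_{jk}(v)g_{jl}(v')=g_{jk}(v')g_{jl}(v)\label{prop}
\end{align}
holds for all $a,a',v,v'$. Otherwise the difference of the two sides is a nonzero polynomial, and so is $d_j(v,v')$. Choose a point where neither vanishes. Then $g_{jk}$ and $g_{jl}$ are linearly independent on the plane spanned by $v$ and $v'$, and $d_j$ is nonzero on every basis of this plane. By Lemma \ref{l4}, inequality (\ref{limit}) holds in every such basis, for $s=q_1$ and for $s=\min\{q_2,1\}$. This contradicts Lemma \ref{l5}.

By (\ref{prop}), the rational function $r=g_{jk}(v)/g_{jk}(v')$ is the same for two pairs that share an index. Hence it is the same for all pairs. Fix a party $m$. Choosing a pair that does not contain $m$ shows that $r$ does not involve $a_m'$. For a pair that contains $m$, the exchange $a_m\leftrightarrow a_m'$ changes the sign of $g_{jk}$ and leaves $r$ fixed. So $r$ does not involve $a_m$ either.

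Thus $r$ depends only on $v$ and $v'$. It follows that there is a nonzero quadratic form $Q$ on $V$ such that, for all $j\ne k$ and all $a,a'$, the form $g_{jk}$ is a scalar multiple of $Q$.

\emph{Step 2: $\dim V=2$.} For fixed $a$, let $U_m(a)\subseteq V^*$ be the space of all forms $t_m$ as $a_m'$ varies. It contains $t$, and it does not depend on $a_m$. Let $\Omega$ be the set of $a$ for which $t\ne0$ and $\dim U_m(a)\ge2$ for all $m$. This set is open, and it is nonempty because no $d_m$ is zero.

Fix $a\in\Omega$ and distinct $j,k,l$. On $\ker t$ we have $g_{jk}=-t_jt_k$. For $v,v'\in\ker t$, Eq.~(\ref{prop}) therefore reads
\begin{align*}
t_j(v)t_j(v')\,[t_k(v)t_l(v')-t_k(v')t_l(v)]=0.
\end{align*}
Choose $a_j'$ so that $t_j$ is not zero on $\ker t$. Then the bracket vanishes identically on $\ker t$. So any form in $U_k(a)$ and any form in $U_l(a)$ are linearly dependent on $\ker t$. Each of the two spaces contains a form that is nonzero there. Hence $U_k(a)=U_l(a)$, and this space has dimension two.

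Call the common space $U(a)$. It is unchanged when any one $a_m$ varies within $\Omega$, since it equals $U_m(a)$. So it is constant on a product of open sets contained in $\Omega$. As $a$ ranges over this product, the forms $t$ span $V^*$, and they all lie in $U$. Hence $\dim V=2$.

\emph{Step 3: the roots of $Q$.} By Step 1 and Lemma \ref{l3}(ii), every nonzero root of $Q$ is a product vector. If $Q$ has two linearly independent roots, then $V$ is of GHZ type.

Otherwise $V$ has a basis $v_0,v_1$ with $Q(x_0v_0+x_1v_1)\propto x_1^2$, and $v_0=\ket{0\cdots0}$ in suitable local orthonormal bases. Fix $j\ne k$. Take $a_j=a_k=\bra0$, $a_j'=\bra i$ and $a_k'=\bra{i'}$ with $i,i'\ge1$. Then $t_j$, $t_k$ and $t_{jk}$ vanish on $v_0$. The coefficient of $x_0x_1$ in $g_{jk}$ is therefore $t(v_0)t_{jk}(v_1)$, and it must be zero.

As a polynomial in the remaining $a_m$, the factor $t(v_0)$ is nonzero. So $t_{jk}(v_1)$ vanishes identically. This means that $v_1$ has no component in which both $j$ and $k$ are orthogonal to $\ket0$. As $j$ and $k$ are arbitrary, $v_1$ is a multiple of $\ket{0\cdots0}$ plus a vector $\ket W$ as in (\ref{w}). Thus $V$ is of $W$ type, and (c) holds.\hfill$\square$

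\end{document}
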